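\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\YF}{\mathbb{YF}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Ok}{\mathbf{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\defn}[1]{\emph{\textsf{#1}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
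\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\tr}{tr}

\title[Weyl towers]{The Okada algebra as a universal degeneration\\ and the classification of local Weyl towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Young lattice and the Young--Fibonacci lattice are the Bratteli diagrams of the Hecke algebras and of the Okada algebras. They are two among uncountably many differential posets.

We first show that every tower of finite dimensional algebras satisfying $\Res\Ind\cong\Id\oplus\Ind\Res$ is a flat deformation of the Okada tower with zero parameters. Every differential poset arises from such a deformation, and each of Fomin's Robinson--Schensted correspondences is the leading term of a unitriangular change of basis. Distinct differential posets of a given height give distinct irreducible components of the variety of deformations.

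We then classify, in every characteristic and with no semisimplicity assumption, the towers whose relations involve only neighbouring generators. The semisimple ones are Hecke algebras followed by a tail of Okada generators. Finally, we prove that among all finite irreducible Coxeter groups of rank at least three, these are the only flat semisimple algebras with a Coxeter-type presentation which lie outside the Etingof--Rains family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two lattices and two towers of algebras}
A graded poset with a least element is \defn{differential} when its up and down operators satisfy $\mathbf{DU}-\mathbf{UD}=\Id$. Stanley \cite{Sta} introduced this notion with two main examples, the Young lattice $\Y$ and the Young--Fibonacci lattice $\YF$. The first describes the branching of the symmetric groups and of their Hecke algebras. Okada \cite{Oka} showed that the second describes, for generic parameters, the branching of the algebras $\Ok_N(X,Y)$ with generators $E_1,\dots,E_{N-1}$ and relations
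\[
E_i^2=x_iE_i,\qquad E_iE_j=E_jE_i\quad(|i-j|\ge2),\qquad E_{i+1}E_iE_{i+1}=y_iE_{i+1}.
\]
Hivert and Scott \cite{HS} recently proved that $\Ok_N(X,Y)$ has a monomial basis indexed by permutations for all parameters. They realized this basis by diagrams, identified it with Fomin's Robinson--Schensted correspondence for $\YF$, and asked how far the analogy with the symmetric groups extends.

Byrnes \cite{Byr} proved that $\Y$ and $\YF$ are the only differential lattices, but there are uncountably many differential posets \cite{Lew}. Each of them is the Bratteli diagram of some tower of algebras. As Bj\"orner and Stanley point out for general graded graphs \cite{BS}, this fact alone provides no useful generators or relations. We are thus led to two questions.
\medskip

\noindent\textbf{Does every differential poset carry a tower like those of Hecke and Okada? Which towers have relations as simple as theirs?}

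\subsection{Weyl towers}
Throughout, $\K$ is an algebraically closed field and $N\ge2$.

\begin{definition}\label{def:weyl}
A \defn{Weyl tower} of height $N$ is a chain of unital algebras $\K=A_0=A_1\subset A_2\subset\dots\subset A_N$ with elements $T_n\in A_{n+1}$ $(1\le n<N)$ such that $T_n$ commutes with $A_{n-1}$ and the map
\begin{equation}\label{eq:weyl}
A_n\oplus\bigl(A_n\otimes_{A_{n-1}}A_n\bigr)\longrightarrow A_{n+1},\qquad(a,\;b\otimes c)\longmapsto a+bT_nc
\end{equation}
is bijective. It is \defn{semisimple} if every $A_n$ is semisimple.
\end{definition}

Such elements exist in any tower of finite dimensional algebras starting at $\K$ whose induction and restriction functors satisfy $\Res\Ind\cong\Id\oplus\Ind\Res$ (Lemma~\ref{lem:functors}). Examples are the symmetric group algebras, the Hecke algebras, the nilCoxeter algebras \cite{Kho} and the Okada algebras.

\subsection{The Okada algebra as a universal degeneration}
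Weyl towers of height $N$ are the points of an affine variety $\WW_N$. We show that $\WW_N$ is a cone with vertex $\Ok_N(0,0)$ (Theorem~\ref{thm:cone}). Hence every Weyl tower, including that of the symmetric groups, is a flat deformation of the degenerate Okada tower.

For every differential poset and every choice of Fomin's local rule, we construct a Weyl tower whose generators are matrices of zeros and ones. Its monomial basis is related to the matrix units by
\[
T_\sigma=E_{\RS(\sigma)}+\text{lower terms},
\]
where $\RS$ is Fomin's correspondence (Theorem~\ref{thm:RS}). We deduce that the irreducible components of $\WW_N$ containing a semisimple tower are in bijection with the differential graphs of height $N$, that is, with truncated differential posets in which multiple edges are allowed (Theorem~\ref{thm:components}). This answers the first question.

\subsection{Local relations and Hecke--Okada algebras}
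\begin{definition}
A Weyl tower is \defn{local} if each $T_n$ generates an algebra of dimension $2$ and each pair $T_{n-1},T_n$ generates an algebra of dimension $6$.
\end{definition}

Equivalently, every interval of generators again generates a Weyl tower. This is the property which provides parabolic subalgebras and an induction product.

Theorem~\ref{thm:local} lists all local towers. After affine changes of the generators we have $T_n^2=x_nT_n$, and for $2\le n<N$ the pair $(s,t)=(T_{n-1},T_n)$ satisfies one of three relations:
\begin{equation}\label{eq:types}
\begin{aligned}
&\tH(y): && tst-yt=sts-ys, && \text{with } x_n=x_{n-1};\\
&\tO(y): && tst=yt;\\
&\tB: && tst=ts, && \text{with } x_n=1.
\end{aligned}
\end{equation}
We call this the \defn{type of step $n$}. The letters stand for Hecke, Okada and band. There is a single constraint between consecutive steps.

\begin{definition}
Let $2\le k\le N$. A \defn{Hecke--Okada tower with core $k$} is defined by the relations $T_n^2=x_nT_n$ and $T_iT_j=T_jT_i$ $(|i-j|\ge2)$, together with steps of type $\tH(y)$ for $n<k$, with a common $y$, and steps of type $\tO(y_n)$ for $n\ge k$.
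\end{definition}

Every semisimple local tower is a Hecke--Okada tower. Its Bratteli diagram agrees with $\Y$ up to rank $k$ and then grows by the rule which generates $\YF$ (Theorem~\ref{thm:semisimple}). This answers the second question, and is an algebraic counterpart of Byrnes' theorem.

\subsection{Other Coxeter groups}
One may also look for Okada algebras of other types. We consider all flat semisimple algebras with one generator for each simple reflection of a finite irreducible Coxeter group of rank at least three, and with relations involving two generators at a time. Each of them is either an algebra of Etingof and Rains \cite{ER} or a Hecke--Okada algebra of type $A$ (Theorem~\ref{thm:coxeter}). In types $D$ and $E$ only the Iwahori--Hecke algebras occur.

\subsection{Earlier work}
Gaetz \cite{Gae} proved that the symmetric groups form the only tower of groups satisfying $\mathbf{DU}-\mathbf{UD}=\Id$. Bergeron, Lam and Li \cite{BLL} obtained dual graded graphs and factorial dimensions from towers whose Grothendieck groups are dual Hopf algebras. We assume neither a group structure nor a Hopf structure. Etingof and Rains \cite{ER} classified the flat deformations in which $(s_is_j)^{m_{ij}}=1$ is replaced by a polynomial equation for $s_is_j$. Okada's relation is not of that form.

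Several tools are borrowed. The normal words come from \cite{Oka,HS} and the insertion procedure from \cite{Fom}. The overlaps examined in Section~\ref{sec:local} are those of Elias' version \cite{Eli} of Bergman's diamond lemma; here we solve the resulting equations. Lemma~\ref{lem:jones} is the Jones basic construction \cite{GHJ}, which is applied to the Okada algebras in \cite{HS,Har}.

\section{Background}

\subsection{Differential graphs}
A \defn{graded graph} of height $N$ has finite ranks $P_0=\{\varnothing\},P_1,\dots,P_N$ and finitely many edges, each going from some $P_n$ to $P_{n+1}$. Multiple edges are allowed, and every vertex other than $\varnothing$ has an incoming edge. Let $\mathbf U$ be the adjacency operator and $\mathbf D$ its transpose. The graph is \defn{differential} if $\mathbf{DU}-\mathbf{UD}=\Id$ on all ranks $n<N$.

The \defn{reflection extension} \cite{Sta} adds a rank $N+1$ to a differential graph and keeps it differential. The new rank has a vertex $1v$ for each $v\in P_N$, joined to $v$ by a single edge. It also has a vertex $2z$ for each $z\in P_{N-1}$, joined to $P_N$ exactly as $z$ is. Let $\Y^{(k)}$ be obtained from the ranks $\le k$ of $\Y$ by repeated reflection extension. Then $\Y^{(k)}=\YF$ for $k\le4$, and the posets $\Y^{(4)},\Y^{(5)},\dots$ have distinct rank sizes.

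\subsection{Path algebras}
Paths start at $\varnothing$. For a graded graph $P$, let $A_n(P)$ be the algebra spanned by matrix units $E_{p,q}$, where $p$ and $q$ are paths of length $n$ with a common endpoint. It embeds in $A_{n+1}(P)$ by $E_{p,q}\mapsto\sum_fE_{pf,qf}$, where $f$ runs over the edges leaving that endpoint. Every semisimple tower with Bratteli diagram $P$ is isomorphic to $A(P)$ \cite[Chapter~2]{GHJ}.

\subsection{Normal words}
Put $C_{n,k}=T_nT_{n-1}\cdots T_k$ for $1\le k\le n$, and $C_{n,n+1}=1$. For $\sigma\in\SG_N$, let $k_n$ be the position of $n+1$ in the one-line notation of $\sigma$ once all larger letters are erased. The \defn{normal word} of $\sigma$ is
\[
T_\sigma=C_{1,k_1}C_{2,k_2}\cdots C_{N-1,k_{N-1}}.
\]
A prefix of a normal word is normal. We order $\SG_N$ lexicographically by $(k_{N-1},\dots,k_1)$.

Hivert and Scott proved that the normal words form a basis of $\Ok_N(X,Y)$ for all $X$ and $Y$ \cite[Section~3.2]{HS}. When $X=Y=0$, the relations other than commutation set certain words equal to zero. Their theorem then gives the following.

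\begin{lemma}\label{lem:words}
Using only the relations $T_iT_j=T_jT_i$ for $|i-j|\ge2$, every word can be transformed into a normal word or into a word with a factor $T_nT_n$ or $T_nT_{n-1}T_n$.
\end{lemma}

\subsection{Hecke algebras}\label{sub:hecke}
Suppose that $T_n^2=xT_n$ for all $n$, that distant generators commute, and that every step has type $\tH(y)$. Choose $\lambda$ with $\lambda^2-x\lambda+y=0$. In terms of $g_n=T_n-\lambda$, these are the braid relations together with one quadratic relation whose roots have product $-y$. So we obtain the generic algebra of $\SG_N$, which has dimension $N!$ \cite[Section~7.1]{Hum}.

If $y=0$, this is the $0$-Hecke or the nilCoxeter algebra, and is not semisimple for $N\ge3$. If $y\ne0$, it is an Iwahori--Hecke algebra. In that case the trace $g_w\mapsto\delta_{w,1}$ is nondegenerate, the algebra is generically semisimple, and a semisimple tower has Bratteli diagram $\Y$ \cite{Mat}.

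\section{The variety of Weyl towers}

In this section we give a presentation of an arbitrary Weyl tower and use it to degenerate the tower.

\subsection{Basic properties}
\begin{lemma}\label{lem:functors}
Let $\K=A_0=A_1\subset\dots\subset A_N$ be finite dimensional algebras. Suppose that $\Res\Ind\cong\Id\oplus\Ind\Res$ as functors on $A_n$-modules for $1\le n<N$. Then there are elements $T_n$ making this chain a Weyl tower.
\end{lemma}
\begin{proof}
The hypothesis gives an isomorphism of $A_n$-bimodules $A_{n+1}\cong A_n\oplus(A_n\otimes_{A_{n-1}}A_n)$. Let $\pi$ be the projection onto the first summand, and let $z\in A_{n+1}$ correspond to $(1,0)$. Since $z$ commutes with $A_n$, the map $a\mapsto\pi(za)$ is a bimodule retraction of the inclusion $A_n\subset A_{n+1}$. By the Krull--Schmidt theorem its kernel is isomorphic to $A_n\otimes_{A_{n-1}}A_n$. Take $T_n$ to be the image of $1\otimes1$.
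\end{proof}

\begin{lemma}\label{lem:basis}
Let $\K=A_0=A_1\subset\dots\subset A_N$, and let $T_n\in A_{n+1}$ commute with $A_{n-1}$. This is a Weyl tower if and only if $(T_\sigma)_{\sigma\in\SG_n}$ is a basis of $A_n$ for every $n\le N$.
\end{lemma}
\begin{proof}
Suppose that the normal words are bases of $A_{n-1}$ and $A_n$. Then $A_n$ is a free left $A_{n-1}$-module on the $C_{n-1,k}$ with $1\le k\le n$. So the source of \eqref{eq:weyl} is a free left $A_n$-module on $1$ and the $1\otimes C_{n-1,k}$. These elements map to the $C_{n,k}$ with $1\le k\le n+1$. Hence \eqref{eq:weyl} is bijective exactly when the normal words are a basis of $A_{n+1}$, and we conclude by induction.
\end{proof}

Given a family of scalars $c=(a_{n,\sigma},b_{n,\sigma})$, let $A(c)$ be the algebra with generators $T_1,\dots,T_{N-1}$ and relations
\begin{equation}\label{eq:presentation}
T_iT_j=T_jT_i\ \ (|i-j|\ge2),\qquad
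T_n^2=\sum_{\sigma\in\SG_{n+1}}a_{n,\sigma}T_\sigma,\qquad
T_nT_{n-1}T_n=\sum_{\sigma\in\SG_{n+1}}b_{n,\sigma}T_\sigma,
\end{equation}
the last one being imposed for $n\ge2$.

\begin{lemma}\label{lem:span}
In $A(c)$, every word in $T_1,\dots,T_{n-1}$ is a linear combination of the $T_\sigma$ with $\sigma\in\SG_n$. The coefficients can be taken to be polynomials in $c$.
\end{lemma}
\begin{proof}
Attach to a word the vector $(m_{N-1},\dots,m_1)$ of multiplicities of its letters. By Lemma~\ref{lem:words}, we may commute letters until the word is normal or contains $T_iT_i$ or $T_iT_{i-1}T_i$. In the second case, apply \eqref{eq:presentation}. The words substituted contain $T_i$ at most once and no larger letter, so the vector decreases lexicographically. Hence the process terminates.
\end{proof}

\subsection{Degeneration to the Okada algebra}
Let $\WW_N$ be the set of all $c$ such that $\dim A(c)=N!$. By Lemmas~\ref{lem:basis} and~\ref{lem:span}, its points are exactly the Weyl towers of height $N$, up to isomorphisms preserving the $T_n$.

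\begin{theorem}\label{thm:cone}
The set $\WW_N$ is Zariski closed, and the algebras $A(c)$ form a flat family over it with basis $(T_\sigma)$. An action of $\K^\times$ contracts $\WW_N$ to the point $\Ok_N(0,0)$. In particular, for every Weyl tower $A$ there is a tower of algebras free over $\K[z]$ whose fibres at $z\neq0$ are isomorphic to $A$ and whose fibre at $z=0$ is the tower of the $\Ok_n(0,0)$.
\end{theorem}
\begin{proof}
For each word $T_\sigma T_i$ fix an expansion as in Lemma~\ref{lem:span}, taking the trivial one when the word is normal. This defines matrices $R_i(c)$, polynomial in $c$, acting on the right on a space with basis $(v_\sigma)_{\sigma\in\SG_N}$. If $c\in\WW_N$, they give the regular representation and so satisfy \eqref{eq:presentation}. Conversely, if they satisfy \eqref{eq:presentation}, we get an $A(c)$-module in which $v_{\mathrm{id}}T_\sigma=v_\sigma$, so that the $T_\sigma$ are independent. Thus $\WW_N$ is closed. The same argument over its coordinate ring shows that the universal algebra is free on the $T_\sigma$.

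Choose positive integers with $\omega_n>\sum_{i<n}(n+1-i)\omega_i$, and give $T_n$ the weight $\omega_n$. For $\sigma\in\SG_{n+1}$ the letter $T_i$ occurs at most $n+1-i$ times in $T_\sigma$. So the weight $\omega(\sigma)$ of $T_\sigma$ is less than $2\omega_n$. Replacing every $T_n$ by $z^{\omega_n}T_n$ multiplies $a_{n,\sigma}$ by $z^{2\omega_n-\omega(\sigma)}$ and $b_{n,\sigma}$ by $z^{2\omega_n+\omega_{n-1}-\omega(\sigma)}$. All these exponents are positive, and $A(0)=\Ok_N(0,0)$.
\end{proof}

\section{Robinson--Schensted correspondences and semisimple towers}

By \eqref{eq:weyl}, the Bratteli diagram of a semisimple Weyl tower is a differential graph. We now show that every differential graph $P$ occurs, by constructing explicit generators.

\subsection{Fomin's correspondence}
A \defn{valley} is an ordered pair of edges with a common lower vertex, and a \defn{peak} is an ordered pair of edges with a common upper vertex. The two edges may coincide. In both cases the \defn{ends} are the other two vertices. The identity $\mathbf{DU}-\mathbf{UD}=\Id$ says that, for $v$ and $v'$ of the same rank $n<N$, the number of peaks with ends $(v,v')$ exceeds the number of valleys with those ends by $\delta_{v,v'}$.

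A \defn{local rule} consists of an edge $\iota_v$ leaving each vertex $v$ of rank less than $N$, and an end-preserving bijection $\varphi$ from the valleys with ends of rank less than $N$ to the peaks other than the \defn{exceptional} peaks $(\iota_v,\iota_v)$. Local rules exist by the count above. We fix one.

Let $p$ and $q=e_1\cdots e_n$ be paths with a common endpoint, where $n<N$. Let $1\le k\le n+1$, and let $g$ be an edge leaving the vertex of $q$ of rank $k-1$. Put $g_{k-1}=g$ and $(g_j,e_j')=\varphi(e_j,g_{j-1})$ for $j=k,\dots,n$, and define
\[
I_{k,g}(p,q)=\bigl(p\,g_n,\ \ e_1\cdots e_{k-1}\,g\,e'_k\cdots e'_n\bigr).
\]
We write $I_k$ when $g$ is the distinguished edge $\iota$.

Conversely, let $p'$ and $q'=f_1\cdots f_{n+1}$ have a common endpoint, and let $h_{n+1}$ be the last edge of $p'$. For $j=n+1,n,\dots$, as long as the peak $(h_j,f_j)$ is not exceptional, write it as $\varphi(e_{j-1},h_{j-1})$. The only peak with ends $(\varnothing,\varnothing)$ is exceptional, so this stops at some index $\kappa(p',q')\ge1$. This procedure inverts the map $(p,q,k)\mapsto I_k(p,q)$, which is therefore a bijection. Applied to $I_{k,g}(p,q)$, it reaches the peak $(g,g)$ at $j=k$. Hence
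\begin{equation}\label{eq:kappa}
\kappa\bigl(I_{k,g}(p,q)\bigr)\le k,\quad\text{with equality exactly when }g=\iota.
\end{equation}

\defn{Fomin's correspondence} \cite{Fom} is the bijection $\RS$ from $\SG_n$ to pairs of paths obtained by applying $I_{k_1},I_{k_2},\dots,I_{k_{n-1}}$ in turn to the unique pair of paths of length one. Each insertion fills one row of the growth diagram.

\subsection{The correspondence as a change of basis}
Define
\begin{equation}\label{eq:generators}
T_n=\sum E_{ref,\;re'f'}\ \in A_{n+1}(P).
\end{equation}
The sum runs over all paths $r$ of length $n-1$ and all valleys $(e,e')$ at the endpoint of $r$, and $(f,f')=\varphi(e,e')$. The coefficients depend on $r$ only through its endpoint, so $T_n$ commutes with $A_{n-1}(P)$.

\begin{theorem}\label{thm:RS}
For every differential graph, every local rule and every $\sigma\in\SG_n$ with $n\le N$, there are nonnegative integers $c_{\sigma\tau}$ such that
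\[
T_\sigma=E_{\RS(\sigma)}+\sum_{\tau<\sigma}c_{\sigma\tau}E_{\RS(\tau)}.
\]
Consequently the elements \eqref{eq:generators} make $A(P)$ a Weyl tower. This holds over $\mathbb Z$ as well.
\end{theorem}
\begin{proof}
We claim that, for paths of length $n$,
\begin{equation}\label{eq:insert}
E_{p,q}\,C_{n,k}=\sum_gE_{I_{k,g}(p,q)}.
\end{equation}
For $k=n+1$ this is the embedding of $A_n(P)$ in $A_{n+1}(P)$. Assume it for $k+1$. Right multiplication by $T_k$ replaces the factor $e_kg$ of the second path by the sum of all factors $g'e'$ with $\varphi(e_k,g')=(g,e')$. After summing over $g$, each edge $g'$ leaving the vertex of $q$ of rank $k-1$ appears exactly once. This gives \eqref{eq:insert} for $k$.

By \eqref{eq:kappa}, the right-hand side of \eqref{eq:insert} is $E_{I_k(p,q)}$ plus a sum of units $E_{\RS(\tau)}$ with $k_n(\tau)<k$. Now write $T_\sigma=T_{\sigma'}C_{n,k}$ with $\sigma'\in\SG_n$, and expand $T_{\sigma'}$ by induction. Apart from $E_{\RS(\sigma)}$, each resulting term $E_{\RS(\tau)}$ has either $k_n(\tau)<k$, or $k_n(\tau)=k$ and $\tau'<\sigma'$. In both cases $\tau<\sigma$. So the $T_\sigma$ form a basis, and Lemma~\ref{lem:basis} applies.
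\end{proof}

\begin{example}
In $\Y$, let $\iota$ add a box to the first row. Let $a,b,c,d$ be the paths of length three ending with $(2)\to(3)$, $(2)\to(2,1)$, $(1,1)\to(2,1)$ and $(1,1)\to(1,1,1)$. In increasing order, the six normal words are
\begin{align*}
T_1T_2T_1&=E_{dd}, & T_2T_1&=E_{bc}+E_{dd}, & T_1T_2&=E_{cb}+E_{dd},\\
T_2&=E_{bb}+E_{cb}+E_{bc}+E_{dd}, & T_1&=E_{cc}+E_{dd}, & 1&=E_{aa}+E_{cc}+E_{bb}+E_{dd}.
\end{align*}
\end{example}

\subsection{Irreducible components}
Let $\WW_P\subset\WW_N$ be the set of semisimple towers with Bratteli diagram $P$.

\begin{theorem}\label{thm:components}
The map $P\mapsto\overline{\WW_P}$ is a bijection from the isomorphism classes of differential graphs of height $N$ to the irreducible components of $\WW_N$ which contain a semisimple tower. All these components pass through $\Ok_N(0,0)$.
\end{theorem}
\begin{proof}
Let $Z_P$ be the set of tuples $(T_1,\dots,T_{N-1})$ making $A(P)$ a Weyl tower. By Lemma~\ref{lem:basis} it is open in a product of centralizers, which is a vector space. By Theorem~\ref{thm:RS} it is not empty. Taking the coefficients in \eqref{eq:presentation} gives a morphism $Z_P\to\WW_N$ with image $\WW_P$. So $\WW_P$ is nonempty, irreducible and constructible.

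Let $c\in\WW_P$, and let $R$ be the completed local ring of $\WW_N$ at $c$. We claim that the universal tower over $R$ is isomorphic to $A(P)\otimes R$. Suppose that the matrix units of level $n$ have been lifted, and choose a path $p_v$ to each $v\in P_n$. Since $R$ is complete, we can lift the orthogonal decompositions $E_{p_v,p_v}=\sum_fE_{p_vf,p_vf}$, and then the matrix units connecting these idempotents. Multiplying by the units of level $n$ gives lifts of all units of level $n+1$. They form a basis by Nakayama's lemma, which proves the claim.

It follows that $\operatorname{Spec}R\to\WW_N$ factors through $Z_P$. Its image contains the generic point of every component through $c$, because completion is faithfully flat. So $\overline{\WW_P}$ is the unique component through $c$. If $\WW_P$ and $\WW_{P'}$ have the same closure, these two dense constructible sets meet, and $P\cong P'$. The last assertion follows from Theorem~\ref{thm:cone}, since rescaling preserves $\WW_P$.
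\end{proof}

\section{The structure of local towers}\label{sec:local}

We now determine all local towers. Put $(s,t)=(T_{n-1},T_n)$. The words $1,s,t,st,ts,sts$ are normal, hence independent. So a Weyl tower is local exactly when every $t^2$ lies in the span of $1,t$ and every $tst$ lies in the span of these six words. By Lemmas~\ref{lem:basis} and~\ref{lem:span}, every interval $T_i,\dots,T_j$ of generators then generates a Weyl tower. Substitutions $T_n\mapsto\alpha T_n+\beta$ with $\alpha\ne0$ preserve local Weyl towers, and we call them \defn{affine changes}.

\subsection{Two generators}
\begin{lemma}\label{lem:two}
Let an algebra have basis $1,s,t,st,ts,sts$, where $s^2=\alpha s$ and $t^2\in\K+\K t$. After an affine change of $t$ alone, $t^2$ is a multiple of $t$ and the pair $(s,t)$ has one of the types \eqref{eq:types}.
\end{lemma}
\begin{proof}
Shift $t$ so that $t^2=\gamma t$, and write
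\[
tst=a\,sts+b\,st+c\,ts+d\,s+e\,t+f.
\]
Multiplying on the right by $s$ gives an expression for $tsts$. Multiplying on the left by $t$ and substituting that expression gives
\[
(\gamma-b)\,tst=a(a\alpha+b)\,sts+\bigl(a(c\alpha+e)+c\gamma+d\bigr)ts+a(d\alpha+f)\,s+(e\gamma+f)\,t.
\]
The coefficient of $st$ shows that $(\gamma-b)b=0$. Replacing $t$ by $\gamma-t$ changes $b$ into $\gamma-b$, so we may assume $b=0$. The coefficients of $sts$, $ts$ and $t$ then give
\[
a(\gamma-a\alpha)=0,\qquad d=-a(c\alpha+e),\qquad f=0.
\]
The mirror computation exchanges the roles of $b$ and $c$. Its coefficients of $ts$, $st$ and $t$ give
\[
(\gamma-c)c=0,\qquad d=-ae,\qquad ce=0.
\]
In particular $ac\alpha=0$.

Suppose that $c\ne0$. Then $c=\gamma$ and $e=0$. If $a\neq0$ we would have $ac\alpha=\gamma^2\ne0$, so $a=d=0$. Thus $tst=\gamma ts$, and dividing $t$ by $\gamma$ gives type $\tB$.

Suppose that $c=0$. Then $tst-et=a(sts-es)$. For $a=0$ this is type $\tO(e)$. For $a\neq0$ we have $\gamma=a\alpha$, and dividing $t$ by $a$ gives type $\tH(e/a)$.
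\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:local}
After affine changes, every local Weyl tower is defined by the relations $T_n^2=x_nT_n$ and $T_iT_j=T_jT_i$ $(|i-j|\ge2)$, together with one relation of type $\tH$, $\tO$ or $\tB$ at each step. Such a presentation defines a Weyl tower if and only if, whenever a step $n\ge3$ has type $\tH(y)$,
\begin{enumerate}
\item either step $n-1$ has type $\tH(y)$ with the same $y$,
\item or $y=0$ and step $n-1$ has type $\tO$ or $\tB$.
\end{enumerate}
\end{theorem}
\begin{proof}
Shift $T_1$ so that $T_1^2=x_1T_1$, and apply Lemma~\ref{lem:two} to $T_2,T_3,\dots$ in turn. The relations obtained define the tower by Lemma~\ref{lem:span}.

\emph{The condition is necessary.} Let $(s,t,u)=(T_{n-2},T_{n-1},T_n)$ and $\gamma=x_{n-1}=x_n$. Put
\[
w=utu=tut+y(u-t),\qquad r=tst=v\,ts+y'(t-as).
\]
Here $(v,a)$ is $(s,1)$, $(0,0)$ or $(1,0)$ according as step $n-1$ has type $\tH(y')$, $\tO(y')$ or $\tB$. In the last case $y'=0$ and $\gamma=1$. Since $s$ and $u$ commute, we have $w\cdot stu=uts\cdot w$. Expanding $w$ on both sides gives
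\begin{equation}\label{eq:overlap}
[t,uru]+y[s,w]-y[r,u]=0,\qquad\text{where}\quad uru=v\,ws+y'(w-a\gamma\,su).
\end{equation}
The algebra generated by $s,t,u$ is a free left module, with basis $1,u,ut,uts$, over the algebra generated by $s,t$. Let $\ell$ denote the coefficient of $uts$. Then $\ell$ vanishes on $w$, $wt$, $su$, $sut$ and $ru$, while
\[
\ell(ws)=t,\qquad\ell(ur)=v,\qquad\ell(wst)=tv.
\]
Applying $\ell$ to \eqref{eq:overlap} gives $tvt-vtv-y(t-v)=0$. If $v=s$, this reads $(y'-y)(t-s)=0$, so $y'=y$. If $v=0$ or $v=1$, it reads $y(t-v)=0$, so $y=0$.

\emph{The condition is sufficient.} By Lemma~\ref{lem:span} it is enough to construct, inductively, an algebra of dimension $(n+1)!$ generated by elements $T_1,\dots,T_n$ which satisfy the relations. If all steps up to $n$ have type $\tH$, they share the same $y$ and Section~\ref{sub:hecke} applies. Otherwise step $n$ has type $\tO(y)$, $\tB$ or $\tH(0)$, and $n\ge3$ in the last case.

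Put $t=T_{n-1}$ and $M=A_n\oplus(A_n\otimes_{A_{n-1}}A_n)$, so that $\dim M=(n+1)!$. By \eqref{eq:weyl} at the previous level, there is a unique $A_{n-1}$-bimodule map $\mu\colon A_n\to M$ with
\[
\mu(1)=x_n(1\otimes1),\qquad \mu(t)=y(1\otimes1),\quad 1\otimes t\quad\text{or}\quad t\otimes t
\]
in the three respective cases. Extend the $A_n$-bimodule structure of $M$ to a product by $(a\otimes b)(c\otimes d)=a\,\mu(bc)\,d$. Then $T_n=1\otimes1$ satisfies the required relations. The product is associative if and only if
\[
\delta(g,h)=\mu(g)\,(h\otimes1)-(1\otimes g)\,\mu(h)
\]
vanishes for all $g,h\in A_n$.

In type $\tO(y)$ we have $\mu(g)=\varepsilon(g)\otimes1$, where $\varepsilon\colon A_n\to A_{n-1}$ is the bimodule map
\begin{equation}\label{eq:epsilon}
\varepsilon(a+btc)=x_na+y\,bc\qquad(a,b,c\in A_{n-1}).
\end{equation}
Both terms of $\delta(g,h)$ then equal $\varepsilon(g)\varepsilon(h)\otimes1$. In type $\tB$ we have $\mu(g)=1\otimes g$, and both terms equal $1\otimes gh$.

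In type $\tH(0)$, put $s=T_{n-2}$. The function $\delta$ induces an $A_{n-1}$-bimodule map on $A_n\otimes_{A_{n-1}}A_n$. Since $t$ commutes with $A_{n-2}$, two applications of \eqref{eq:weyl} show that this bimodule is generated by $1\otimes1$, $1\otimes t$, $t\otimes1$, $t\otimes t$ and $ts\otimes t$. The first four are killed because $t^2=x_nt$. For the fifth we have $\delta(ts,t)=[t,\mu(tst)]$. According to the type of step $n-1$,
\[
\mu(tst)=y'\,t\otimes t,\qquad t\otimes ts\qquad\text{or}\qquad st\otimes ts.
\]
The first element commutes with $t$ because $t^2=x_nt$. The second does because $t^2=t$ and $tst=ts$. The third does because $tst\otimes ts=sts\otimes ts=st\otimes sts=st\otimes tst$.
\end{proof}

The Okada monoid of \cite{HS} and the $0$-Hecke monoid thus belong to a single family.

\begin{corollary}
Consider a monoid presented by idempotents $e_1,\dots,e_{N-1}$ with $e_ie_j=e_je_i$ for $|i-j|\ge2$, and with $e_ne_{n-1}e_n$ set equal, for each $n\ge2$, to one of
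\[
e_n,\qquad e_ne_{n-1},\qquad e_{n-1}e_n,\qquad e_{n-1}e_ne_{n-1}.
\]
For each of the $4^{N-2}$ choices, the monoid has exactly $N!$ elements.
\end{corollary}
\begin{proof}
Work in the monoid algebra. Replacing $e_n$ by $1-e_n$ turns the third relation into the second. Replacing $e_{n-1}$ by $1-e_{n-1}$ preserves the second and third relations and turns the first into $\tO(0)$. Replacing both preserves the fourth. So replace $e_n$ at every step of the third kind, and along the run of steps of the fourth kind immediately following it. The resulting presentation satisfies the condition of Theorem~\ref{thm:local}.
\end{proof}

\subsection{Semisimple local towers}
Call the map \eqref{eq:epsilon} \defn{nondegenerate} if $\varepsilon(bA_n)=0$ implies $b=0$.

\begin{lemma}\label{lem:jones}
Suppose that $A_{n-1}$ and $A_n$ are semisimple and that step $n$ has type $\tO$. Then $A_{n+1}$ is semisimple if and only if $\varepsilon$ is nondegenerate. In that case, rank $n+1$ of the Bratteli diagram is given by reflection extension.
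\end{lemma}
\begin{proof}
The summand $J=A_n\otimes_{A_{n-1}}A_n$ is an ideal of $A_{n+1}$ with quotient $A_n$. If $b\ne0$ and $\varepsilon(bA_n)=0$, then $(1\otimes b)J=0$. So $J$ has no unit and $A_{n+1}$ is not semisimple.

Suppose that $\varepsilon$ is nondegenerate. Then $b\mapsto\varepsilon(b\,\cdot)$ identifies $A_n$ with the dual of the projective right $A_{n-1}$-module $A_n$. Hence $a\otimes b\mapsto a\,\varepsilon(b\,\cdot)$ is an algebra isomorphism $\rho\colon J\to\End_{A_{n-1}}(A_n)$, and $A_{n+1}\cong A_n\times J$. The simple modules of $A_{n+1}$ are those of $A_n$, together with the modules $A_n\otimes_{A_{n-1}}L$ for $L$ simple over $A_{n-1}$. These give the vertices $1v$ and $2z$.
\end{proof}

\begin{theorem}\label{thm:semisimple}
After affine changes, every semisimple local Weyl tower is a Hecke--Okada tower. If its core is $k$, its Bratteli diagram is $\Y^{(k)}$ truncated at rank $N$. Every $k$ with $2\le k\le N$ occurs.
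\end{theorem}
\begin{proof}
Suppose that step $n$ has type $\tB$, and put $T=T_n$. Then $TaT=Ta$ for all $a\in A_n$, so $TA_{n+1}(1-T)=0$. In a semisimple algebra this makes the idempotent $T$ central. This is impossible, since $T_{n-1}T_n\ne T_nT_{n-1}$.

Suppose next that step $n-1$ has type $\tO$ and step $n$ has type $\tH(0)$. The presentation shows that
\[
A_n/(T_{n-1})=A_{n-1},\qquad A_{n+1}/(T_{n-1})=A_{n-1}\otimes Q,\quad\text{where } Q=\K[u]/(u^2-x_nu).
\]
Let $L$ be a simple $A_{n-1}$-module, viewed as an $A_n$-module through the first quotient. Then $L\otimes Q$ is a quotient of $\Ind L$. It is a proper quotient, because $\dim\Ind L=(n+1)\dim L$. Its endomorphism algebra has dimension $2$. On the other hand, \eqref{eq:weyl} and Frobenius reciprocity give $\dim\End(\Ind L)=1+\dim\End(\Res L)=2$. This contradicts the semisimplicity of $\Ind L$.

By Theorem~\ref{thm:local}, the tower is therefore a Hecke--Okada tower. Its Bratteli diagram is given by Section~\ref{sub:hecke} and Lemma~\ref{lem:jones}.

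For existence, start from a semisimple Iwahori--Hecke tower of height $k$. At step $k$ choose the parameters so that $\varepsilon(1)=1$ and $\varepsilon(g_{k-1})=0$. The standard trace factors through $\varepsilon$, so $\varepsilon$ is nondegenerate.

At a later step $n$, write $A_n=J'\times(1-p)A_{n-1}$, where $J'$ is the ideal from the previous step and $p$ is its unit. Take $y\neq0$. For $\xi\in J'$ and $c\in A_{n-1}$ we have $\varepsilon(\xi\cdot(c\otimes1))=y\,\rho(\xi)(c)$, so $\varepsilon$ is nondegenerate on $J'$. On the other factor, $\varepsilon((1-p)a)=(x_n-\varepsilon(p))a$, and $\varepsilon(p)$ does not depend on $x_n$. So $\varepsilon$ is nondegenerate for all but finitely many $x_n$.
\end{proof}

\begin{corollary}
Over $\mathbb C$, the differential posets which are Bratteli diagrams of infinite semisimple local towers are exactly $\YF=\Y^{(4)},\Y^{(5)},\Y^{(6)},\dots$ and $\Y$. In any such tower with diagram $\YF$, every step $n\ge4$ has Okada's relation, up to affine changes.
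\end{corollary}

\begin{remark}
Hivert and Scott \cite{HS} observe that a semisimple $\Ok_5(X,Y)$ is isomorphic to $\End_{\mathrm{GL}(V)}(V^{\otimes4}\otimes V^*)$, and report no extension to higher rank. For a complex vector space $V$ of large dimension, the walled Brauer algebra $\End_{\mathrm{GL}(V)}(V^{\otimes k}\otimes V^*)$ is a Hecke--Okada algebra with core $k$ and one Okada generator. Its diagram is a truncation of $\Y^{(k)}$, which agrees with $\YF$ only for $k\le4$.
\end{remark}

\section{Okada relations for finite Coxeter groups}

In this section $\K$ has characteristic zero. Let $W$ be a finite Coxeter group with simple reflections indexed by $I$ and Coxeter matrix $(m_{ij})$.

\begin{definition}
A \defn{Coxeter-type algebra} for $W$ is presented by generators $(e_i)_{i\in I}$ and by relations each of which involves at most two generators. The relations include $e_ie_j=e_je_i$ whenever $m_{ij}=2$. For $J\subset I$, let $A_J$ be the algebra presented by the generators in $J$ and the relations among them. We call $A=A_I$ \defn{flat and semisimple} if every $A_J$ is semisimple of dimension $|W_J|$ and embeds in $A$.
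\end{definition}

\begin{theorem}\label{thm:coxeter}
Let $W$ be irreducible of rank at least $3$, and let $A$ be a flat and semisimple Coxeter-type algebra for $W$. After affine changes, one of the following holds.
\begin{enumerate}
\item The generators are involutions $s_i$, and the other defining relations are $p_{ij}(s_is_j)=0$ for polynomials $p_{ij}$ of degree $m_{ij}$. If $W$ has type $A$, $D$ or $E$, then $A$ is an Iwahori--Hecke algebra.
\item The group $W$ is symmetric, and $A$ is a Hecke--Okada algebra with at least one step of type $\tO$, for one of the two directions of the Coxeter diagram.
\end{enumerate}
\end{theorem}

The algebras in (1) belong to the family whose flat members are determined in \cite{ER}. The proof below uses repeatedly that a semisimple algebra has only finitely many isomorphism classes of modules of each dimension.

\subsection{Symmetric edges and arrows}
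We take the $e_i$ to be idempotents and put $s_i=1-2e_i$. For an edge $ij$ of the Coxeter diagram, $A_{ij}$ is a semisimple quotient, of dimension $2m_{ij}$, of the group algebra of the infinite dihedral group. That group has four characters, which we record by the values of $(e_i,e_j)$. Its other simple modules are the two-dimensional modules $V_\tau$ with $\tau\ne0,1$. On $V_\tau$ we have $e_je_ie_j=\tau e_j$, and $s_is_j$ has two mutually inverse eigenvalues different from $\pm1$. Counting dimensions, $A_{ij}$ has zero or four characters if $m_{ij}$ is even, and two if $m_{ij}$ is odd.

Call the edge \defn{symmetric} if its set of characters is stable under $(e_i,e_j)\mapsto(1-e_i,1-e_j)$. The minimal polynomial $p_{ij}$ of $s_is_j$ then has degree $m_{ij}$.

Otherwise $m_{ij}$ is odd and the two characters agree on one generator, say $e_j$. We then draw an \defn{arrow} $i\to j$. Replacing $e_j$ by $1-e_j$ if necessary, both characters vanish on $e_j$, and
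\begin{equation}\label{eq:arrow}
\pi(e_je_ie_j)\,e_j=0,\qquad\pi(X)=\prod(X-\tau).
\end{equation}
The product is over the $(m_{ij}-1)/2$ modules $V_\tau$ of $A_{ij}$.

In both cases the stated relation defines $A_{ij}$, since it bounds the dimension by $2m_{ij}$. In particular, the alternating words of length less than $m_{ij}$ are independent.

\begin{lemma}\label{lem:target}
Suppose that $i\to j$ with $m_{ij}=3$. If $k\ne i$ is a neighbour of $j$, then $j\to k$.
\end{lemma}
\begin{proof}
We have $e_je_ie_j=\tau e_j$, and $e_i$ commutes with $e_k$. We make three observations about the characters $(e_j,e_k)$ of $A_{jk}$.

First, a character exists. Otherwise $e_j$ would have rank $\frac12\dim A$ on $A$. Its rank is smaller, because the characters of $A_{ij}$ occur in $A$.

Second, if $(1,c)$ is a character, then so is $(0,c)$. Indeed, let $0\ne v\in A$ satisfy $e_jv=v$ and $e_kv=cv$. The vector $v'=(e_i-\tau)v$ is nonzero, and satisfies $e_jv'=0$ and $e_kv'=cv'$.

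Third, $(0,0)$ and $(0,1)$ are not both characters. Suppose they are, and let $V_{\tau'}$ be a module of $A_{jk}$. On $\K^4$, with coordinates indexed by $(a,b)\in\{0,1\}^2$, let $e_i$ and $e_k$ multiply the coordinate $(a,b)$ by $a$ and by $b$. Let $e_j$ be $v\mapsto f(v)(1,1,1,1)$, where
\[
\textstyle\sum f_{ab}=1,\qquad f_{10}+f_{11}=\tau,\qquad f_{01}+f_{11}=\tau'.
\]
Under $e_j,e_k$ this space is the sum of $V_{\tau'}$ and the characters $(0,0)$ and $(0,1)$. So it is an $A_{ijk}$-module. But $\tr(e_ie_ke_j)=f_{11}$ is arbitrary, a contradiction.

Therefore the characters are $(0,c)$ and $(1,c)$ for some $c$, which means that $j\to k$.
\end{proof}

\subsection{Arrows pointing to a leaf}
Let $l$ be a leaf of a subdiagram $J$, with $k\to l$. Put $B=A_{J\setminus l}$ and $C=A_{J\setminus\{k,l\}}$. Let $C'\subset C$ be generated by the $e_a$ with $m_{ak}=2$, and consider the map
\[
\Psi\colon C\oplus(C\otimes_{C'}C)\longrightarrow B,\qquad(a,b\otimes c)\longmapsto a+be_kc.
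\]

\begin{lemma}\label{lem:leaf}
If $\Psi$ is injective, then it is bijective. If moreover $J$ is connected with three vertices, then $m_{kl}=3$.
\end{lemma}
\begin{proof}
Write $B=\operatorname{im}\Psi\oplus M$ as $C$-bimodules. Let $L$ be a $C$-module, let $X\in\End_{C'}(L)$ satisfy $\pi(X)=0$, and let $\theta\colon M\otimes_CL\to L$ be $C$-linear. Define a $C$-linear map $f\colon B\otimes_CL\to L$ by
\[
f(1\otimes v)=v,\qquad f(ce_k\otimes v)=cXv,\qquad f|_{M\otimes_CL}=\theta.
\]
Let $e_l$ act on $B\otimes_CL$ by $\xi\mapsto1\otimes f(\xi)$. This idempotent commutes with $C$ and satisfies \eqref{eq:arrow}, so we obtain an $A_J$-module. The semisimple algebra $e_lA_Je_l$ is generated by $e_lBe_l$. Hence the subalgebra of $\End(L)$ generated by $C$, $X$ and the maps $\theta(m\otimes\cdot)$ is semisimple.

Take $X$ scalar, $L=C\oplus M$ and $\theta(m\otimes(c,m'))=(0,mc)$. Then $M$ embeds in that subalgebra as an ideal of square zero, so $M=0$.

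If $J=\{a,k,l\}$ is connected, then $C=\K+\K e_a$ and $C'=\K$. If $m_{kl}>3$, then $\pi$ has two distinct roots. We can then choose $e_a$ and $X$ on $L=\K^2$ so that they generate the upper triangular matrices, a contradiction.
\end{proof}

\begin{lemma}\label{lem:five}
Every arrow has $m_{ij}=3$.
\end{lemma}
\begin{proof}
Otherwise there are vertices $a,b,c$ with $m_{ab}=3$ and $m_{bc}=5$ such that the edge $bc$ is an arrow.

If $b\to a$, apply Lemma~\ref{lem:leaf} with $l=a$. The map $\Psi$ injects a space of dimension $6$ into $A_{bc}$, which has dimension $10$, a contradiction. So either $ab$ is symmetric or $a\to b$. In both cases $1,e_a,e_b,e_ae_b,e_be_a,e_ae_be_a$ is a basis of $A_{ab}$. Lemma~\ref{lem:leaf} with $l=c$ now excludes $b\to c$. Hence $c\to b$, and Lemma~\ref{lem:target} excludes $a\to b$.

So $ab$ is symmetric. Normalize $e_b$ by the arrow $c\to b$, and normalize $e_a$ so that $(0,0)$ is a character of $A_{ab}$. Let $V_\tau$ be the two-dimensional module of $A_{ab}$. On $L=\K^2$ choose an idempotent $p$ and an operator $X$ with $\pi(X)=0$. Put $G=X-\tau p$ and $F=1-\tau-G$. On $L^3$ define
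\[
e_a=1\oplus0\oplus0,\qquad e_c=p\oplus0\oplus1,\qquad e_b(v_1,v_2,v_3)=(v,v,v),\quad v=\tau v_1+Fv_2+Gv_3.
\]
Then $e_a$ and $e_c$ commute, and $e_be_ce_b$ acts as $X$ on the image of $e_b$. Under $e_a,e_b$, the subspace $\{v_2=v_3\}$ is $V_\tau\oplus V_\tau$. It has the complement $\{v_1=0,\ Fv_2+Gv_3=0\}$, on which $e_a$ and $e_b$ vanish. So $L^3$ is an $A_{abc}$-module. But $\tr(e_be_ce_be_ae_c)=\tau\tr(Xp)$ takes infinitely many values, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coxeter}}
Suppose first that every edge is symmetric. Then $A$ has the presentation in (1). If the diagram is simply laced, use the fact that it is a tree to normalize the idempotents so that every edge has the characters $(0,0)$ and $(1,1)$. Each edge then satisfies a relation of type $\tH(\tau)$, as one checks on its three simple modules. By Theorem~\ref{thm:local}, adjacent edges have the same $\tau\neq0$. The substitution of Section~\ref{sub:hecke} shows that $A$ is an Iwahori--Hecke algebra.

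Suppose now that there is an arrow, and delete all arrows from the diagram. By Lemmas~\ref{lem:target} and~\ref{lem:five}, the target of an arrow becomes an isolated vertex, and no other arrow points to it. The diagram is a tree, so exactly one component $H$ is not such a target. Following arrows backwards always leads to $H$. In particular, some arrow $k\to l$ leaves $H$.

\emph{The component $H$ has type $A$, and $k$ is one of its ends.} Take $J=H\cup\{l\}$, so that $B=A_H$. Let $W_C$ and $W_{C'}$ be the parabolic subgroups corresponding to $C$ and $C'$. Each relation $p_{ij}(s_is_j)=0$ is a braid relation up to a nonzero scalar and shorter words. So any choice of one reduced word for each element of $W_H$ spans $B$, and is a basis by dimension. The same holds for $C$.

Every element of $W_Cs_kW_C$ has a unique factorization $us_kv$ with $u\in W_C$ and $v$ a minimal representative of $W_{C'}\backslash W_C$, and lengths add \cite[Section~2.1]{GP}. Hence $\Psi$ is injective. By Lemma~\ref{lem:leaf} it is bijective, so $W_H=W_C\sqcup W_Cs_kW_C$.

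Thus $W_H$ is doubly transitive on the orbit of the $k$-th fundamental weight. That orbit is equidistant and spans the reflection representation, so it is the vertex set of a regular simplex. Reflections act on it by transpositions. Therefore $W_H$ is the full symmetric group of the vertices and $W_C$ is a point stabilizer, as claimed. By the first paragraph, $A_H$ is an Iwahori--Hecke algebra.

\emph{At most one arrow leaves each component.} Let $H'$ be any component, possibly a single vertex. Suppose that $k\to l$ and $k'\to l'$ both leave it, where $k=k'$ is allowed. Both $k$ and $k'$ are ends of the type $A$ diagram $H'$. Put $B=A_{H'}$, $C=A_{H'\setminus k}$ and $\widetilde C=A_{H'\setminus k'}$, and fix a character $\chi$ of $B$.

Let $M=B\otimes_C\chi$ and $M'=B\otimes_{\widetilde C}\chi$, with generators $v$ and $v'$. By the branching rule they are isomorphic and have two non-isomorphic simple summands. So $\Hom_C(M',\chi)$ and $\Hom_{\widetilde C}(M,\chi)$ have dimension $2$. Choose nonzero elements $g$ and $g'$ of these spaces with $g(v')=g'(v)=0$.

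Let $\tau$ and $\tau'$ be the parameters of the two arrows. As in Lemma~\ref{lem:leaf}, there is $f\in\Hom_C(M,\chi)$ with $f(v)=1$ and $f(e_kv)=\tau$, and likewise $f'$ on $M'$. For $z\in\K$, define operators on $M\oplus M'$ by
\[
e_l(m,m')=\bigl(f(m)+z\,g(m')\bigr)v,\qquad e_{l'}(m,m')=\bigl(g'(m)+f'(m')\bigr)v'.
\]
These are orthogonal idempotents, and they commute with $C$ and $\widetilde C$ respectively. They satisfy the two arrow relations, so we obtain a module over $A_{H'\cup\{l,l'\}}$. For suitable $b,b'\in B$, the trace
\[
\tr(e_l\,b\,e_{l'}\,b')=z\,g(bv')\,g'(b'v)
\]
takes infinitely many values as $z$ varies, a contradiction.

The diagram therefore consists of the path $H$ followed by a single directed path of arrows with $m_{ij}=3$, attached at an end of $H$. This is case (2). \qed

\section{Prospectives}

\subsection{Relations of bounded range}
Theorem~\ref{thm:RS} allows the relations for $T_n$ to involve all earlier generators, while Theorem~\ref{thm:semisimple} allows only $T_{n-1}$. Which differential posets occur when the relations involve a bounded number of earlier generators? We also do not know whether $\WW_N$ has components with no semisimple point.

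\subsection{Rank sizes}
Stanley \cite{Sta} suggested that $\Y^r$ has the smallest ranks among the posets satisfying $\mathbf{DU}-\mathbf{UD}=r\Id$. This fails for $r=3$ \cite{DDSWY}, and general lower bounds are given in \cite{NS}. We have treated only $r=1$, and our results do not settle Stanley's problem in that case. By Theorem~\ref{thm:RS}, it would follow from showing that in every semisimple tower in $\WW_N$, the algebra $A_N$ has at least as many simple modules as $\mathbb C[\SG_N]$.

\end{document}
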